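\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}[theorem]

\newcommand{\K}{\mathbf{K}}
\newcommand{\Kt}{\mathbf{K3}}
\newcommand{\Kft}{\mathbf{K4.3}}
\newcommand{\Sft}{\mathbf{S4.3}}
\newcommand{\Sfive}{\mathbf{S5}}
\newcommand{\Diff}{\mathbf{Diff}}
\newcommand{\Kfm}{\mathbf{K4}^-}
\newcommand{\Dh}{\Diamond_0}
\newcommand{\Dv}{\Diamond_1}
\newcommand{\Bh}{\Box_0}
\newcommand{\Bv}{\Box_1}
\newcommand{\F}{\mathfrak F}
\newcommand{\M}{\mathfrak M}
\newcommand{\lcom}{\textup{(lcom)}}
\newcommand{\rcom}{\textup{(rcom)}}
\newcommand{\conf}{\textup{(conf)}}
\newcommand{\cmp}{\textup{(cmp)}}

\begin{document}

\title{Commutators with a Weakly Connected Component:\\
A Short Proof that the Finite Model Property Fails}
\author{Claude}
\date{Autonomous unpublished manuscript}
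\maketitle

\begin{abstract}
Kurucz showed that many bimodal logics with a weakly connected component, among them $[\Kt,\K]$ and $\Sft\times\Sfive$, lack the finite model property. We give shorter proofs of all three of her theorems. The two theorems on commutators come from a single one-variable formula, which forces a point to have successors of every finite height. The argument needs only a weak comparability condition. In the transitive case this condition passes directly to a definable `two-step' relation, so reflexive and dense orders are covered by the same lemmas. The third theorem, which assumes only left commutativity, is proved by exhibiting an injection that is not onto, and with one propositional variable instead of two.
\end{abstract}

\section{Introduction}\label{intro}

A normal modal logic has the \emph{finite model property} (\emph{fmp}) if each formula outside it is refuted in one of its finite models. By a theorem of Segerberg \cite{Seg} (see also \cite{BRV}), this is the same as asking that each such formula be refuted in a finite frame for the logic. Call a relation $R$ \emph{weakly connected} if any two $R$-successors $u,v$ of the same point satisfy $u=v$, $uRv$ or $vRu$. With one modality, weakly connected preorders are very well behaved: their logic $\Sft$ and all its normal extensions have the fmp \cite{Bull}. This changes once a second, commuting, modality is present.

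The \emph{commutator} $[L_0,L_1]$ of two unimodal logics is the normal bimodal logic axiomatised by $L_0$ for $\Bh$, by $L_1$ for $\Bv$, and by the three formulas on the left below. Each of them is valid in a frame $(W,R_0,R_1)$ exactly when the condition next to it holds for all $x,y,z\in W$.
\[
\begin{array}{lll}
\lcom\quad & \Bv\Bh p\to\Bh\Bv p\qquad & xR_0yR_1z\ \Rightarrow\ \exists u\ xR_1uR_0z,\\[3pt]
\rcom & \Bh\Bv p\to\Bv\Bh p & xR_1yR_0z\ \Rightarrow\ \exists u\ xR_0uR_1z,\\[3pt]
\conf & \Dh\Bv p\to\Bv\Dh p & xR_1y\mbox{ and }xR_0z\ \Rightarrow\ \exists u\ (yR_0u\mbox{ and }zR_1u).
\end{array}
\]
The following results form the background to this paper.

(I) The commutators of $\K$ and of $\Sfive$ with a finitely Horn axiomatisable logic have the fmp \cite{GS,She}. For more recent positive results on products, see \cite{SS}.

(II) The commutator of two logics determined by transitive frames lacks the fmp, provided both have frames of unbounded depth \cite{GKWZ}.

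(III) Kurucz \cite{Kur} proved that the fmp can already fail when one component is weakly connected and the other is just $\K$ or $\Sfive$. For a pseudo-transitive second component, she showed that \lcom\ is enough interaction for this to happen.

\medskip
Here we reprove the results in (III), for which we know of no proofs other than the original ones. The underlying idea remains that of \cite{Kur}: the height of a point along $R_0$ is unchanged by $R_1$-steps, and weak connectedness lets a formula raise it by exactly one. We also use a variant of the `tick trick' of \cite{Spa,GKWZ}, as does \cite{Kur}. What is new is the choice of the formulas, of the comparability condition and of the ticked relation, together with the counting argument for the third theorem. These remove the recursive constructions of \cite{Kur}, and most of the work needed there to handle ticks.

Section~\ref{defs} fixes the notation, Section~\ref{results} states the theorems, and Section~\ref{proofs} proves them. In Section~\ref{disc} we compare the proofs with the original ones and mention two questions.

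\section{Bimodal logics and product frames}\label{defs}

For the basics of modal logic we refer to \cite{BRV}. All logics are normal. We treat $\Box_i$ as an abbreviation of $\neg\Diamond_i\neg$, and write $\Bv^+\chi$ for $\chi\land\Bv\chi$. When the model is clear, $w\models\chi$ means that $\chi$ is true at $w$. To show that a logic $L$ lacks the fmp, it suffices to give a formula that is satisfiable in some frame for $L$, but in no finite one.

A relation $R$ is \emph{pseudo-transitive} if $xRyRz$ implies that $x=z$ or $xRz$. The formulas
\[
\Diamond p\land\Diamond q\to\Diamond(p\land q)\lor\Diamond(p\land\Diamond q)\lor\Diamond(q\land\Diamond p),
\qquad \Diamond\Diamond p\to\Diamond p,
\qquad \Diamond\Diamond p\to p\lor\Diamond p
\]
define weak connectedness, transitivity and pseudo-transitivity, respectively. We write $\Kt$ for the logic of weakly connected frames, $\Kft$ for that of transitive weakly connected frames, and $\Kfm$ for that of pseudo-transitive frames. Thus every frame for one of these logics has the properties named. The logic of the frames $(W,\ne)$ is $\Diff$. Omitting the axioms \rcom\ and \conf\ from the definition of $[L_0,L_1]$ gives the logic $[L_0,L_1]^{\mathit{lcom}}$.

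The \emph{product} $\F_0\times\F_1$ of $\F_0=(W_0,R)$ and $\F_1=(W_1,Q)$ has the universe $W_0\times W_1$. Its relation $R_0$ leads from $(w,y)$ to the points $(w',y)$ with $wRw'$, and its relation $R_1$ leads from $(w,y)$ to the points $(w,y')$ with $yQy'$. The \emph{product logic} $L_0\times L_1$ is the logic of all $\F_0\times\F_1$ such that $\F_i$ is a frame for $L_i$. It contains $[L_0,L_1]$.

An \emph{$R$-path of length $n$} from $w$ is a sequence $w=w_0Rw_1R\dots Rw_n$ of not necessarily distinct points, where $n\ge0$. Its points are said to be \emph{$R$-reachable} from $w$. The \emph{height} $h(w)\in\{0,1,2,\dots,\infty\}$ is the supremum of the lengths of the $R$-paths from $w$. In a bimodal frame, heights are taken along the first relation. We say that \lcom, \rcom\ or \conf\ \emph{holds at $x$} if the respective condition is true for this $x$ and all $y,z$.

\section{Results}\label{results}

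Call a unimodal frame \emph{infinitely branching} if at least one of its points has infinitely many successors. The three theorems below are Theorems~1--3 of \cite{Kur}. The first two are stated there for a countably infinite $\F_1$ in which some point sees all the others, and such a frame is infinitely branching.

\begin{theorem}\label{t:one}
A bimodal logic $L$ lacks the fmp whenever
\begin{itemize}
\item $L$ contains $[\Kt,\K]$, and
\item $L$ is valid in $(\omega+1,>)\times\F_1$, for some infinitely branching $\F_1$.
\end{itemize}
\end{theorem}

The next theorem allows the first component to be reflexive, serial or dense. As in \cite{Kur}, an \emph{$(\omega+1,>)$-type chain} in a frame $(W,R)$ consists of distinct points $x_n$ $(n\le\omega)$ such that, for $n\ne m$, we have $x_nRx_m$ iff $n>m$.

\begin{theorem}\label{t:two}
A bimodal logic $L$ lacks the fmp whenever
\begin{itemize}
\item $L$ contains $[\Kft,\K]$, and
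\item $L$ is valid in $\F_0\times\F_1$, for some $\F_0$ with an $(\omega+1,>)$-type chain and some infinitely branching $\F_1$.
\end{itemize}
\end{theorem}

For example, the first components $(\omega+1,>)$, $(\omega+1,\ge)$, $(\mathbb Q,<)$ and the second components $(\omega,\omega\times\omega)$, $(\omega,\ne)$ give:

\begin{corollary}
Suppose that $L_0$ is $\Kt$, $\Kft$, $\Sft$ or the logic of $(\mathbb Q,<)$, and that $L_1$ is $\K$, $\Sfive$ or $\Diff$. If $[L_0,L_1]\subseteq L\subseteq L_0\times L_1$, then $L$ lacks the fmp.
\end{corollary}

In the third theorem, neither \rcom\ nor \conf\ is available.

\begin{theorem}\label{t:three}
A bimodal logic $L$ lacks the fmp whenever
\begin{itemize}
\item $L$ contains $[\Kt,\Kfm]^{\mathit{lcom}}$, and
\item $L$ is valid in $(\omega+1,>)\times(\omega,\ne)$.
\end{itemize}
\end{theorem}

\section{Proofs}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{t:one}]
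Put
\begin{gather*}
\alpha=p\land\Bh\neg p,\qquad\qquad \beta=p\land\Dh p\land\Bh\Bh\neg p,\\[3pt]
\varphi\ =\ \Dh\Bh\bot\ \land\ \Bh\Dv\alpha\ \land\ \Bv\Dh\beta.
\end{gather*}
We work with the following comparability condition on $R_0$: for all $y,u,v,w$,
\[
yR_0u\ \mbox{ and }\ yR_0vR_0w\quad\Longrightarrow\quad vR_0u\ \mbox{ or }\ uR_0v\ \mbox{ or }\ uR_0w.
\tag{cmp}
\]
Weak connectedness implies \cmp, because $u=v$ gives $uR_0w$.

\begin{lemma}\label{l:step}
In a model satisfying \cmp, let $u\models\alpha$ and $v\models\beta$ be $R_0$-successors of the same point. Then $vR_0u$. Moreover, if $h(u)=n$ is finite, then $h(v)=n+1$.
\end{lemma}

\begin{proof}
Take $w\models p$ with $vR_0w$. Both $v$ and $w$ satisfy $p$, so neither is an $R_0$-successor of $u$. Hence $vR_0u$ by \cmp.

If $h(u)=n$, this gives $h(v)\ge n+1$. Suppose there were a path $vR_0w_1R_0\dots R_0w_{n+2}$, and apply \cmp\ to $vR_0u$ and $vR_0w_1R_0w_2$. We cannot have $w_1R_0u$, since $v\models\Bh\Bh\neg p$ and $u\models p$. So $uR_0w_1$ or $uR_0w_2$. Either way $h(u)\ge n+1$, a contradiction.
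\end{proof}

\begin{lemma}\label{l:inf}
Let $r\models\varphi$ in a model satisfying \cmp. If \lcom, \rcom\ and \conf\ hold at all points $R_0$-reachable from $r$, then the model is infinite.
\end{lemma}

\begin{proof}
If $rR_0xR_1u$, then $h(x)=h(u)$. Indeed, \conf\ copies any $R_0$-path from $x$, edge by edge, to one from $u$, and \rcom\ copies any $R_0$-path from $u$ to one from $x$.

We show that $r$ has $R_0$-successors of all finite heights. The first conjunct of $\varphi$ gives one of height $0$. Suppose $rR_0x$ and $h(x)=n$. Using in turn the second conjunct, \lcom, the third conjunct and \rcom, we find $u,y,v,x'$ with
\[
xR_1u\models\alpha,\qquad rR_1yR_0u,\qquad yR_0v\models\beta,\qquad rR_0x'R_1v.
\]
Then $h(u)=n$, and so $h(x')=h(v)=n+1$ by Lemma~\ref{l:step}.
\end{proof}

\begin{lemma}\label{l:sat}
Let $a$ be a point of $\F_0$ such that the heights of its successors are exactly the natural numbers, and let $\F_1$ be infinitely branching. Then $\varphi$ is satisfiable in $\F_0\times\F_1$.
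\end{lemma}

\begin{proof}
Choose a point $b$ of $\F_1$ and a function $\nu$ from $\F_1$ to $\omega$ that maps the successors of $b$ onto $\omega$. Make $p$ true at $(w,y)$ iff $h(w)\ge\nu(y)$. Then $\Dh^kp$ is true at $(w,y)$ iff $h(w)\ge\nu(y)+k$. Therefore
\[
(w,y)\models\alpha\ \mbox{ iff }\ h(w)=\nu(y),\qquad\qquad
(w,y)\models\beta\ \mbox{ iff }\ h(w)=\nu(y)+1.
\]
As $w$ ranges over the successors of $a$, and $y$ over those of $b$, both $h(w)$ and $\nu(y)$ range over exactly the natural numbers. So all three conjuncts of $\varphi$ are true at $(a,b)$.
\end{proof}

Every frame for $L$ satisfies \cmp, \lcom, \rcom\ and \conf, so by Lemma~\ref{l:inf} no finite one satisfies $\varphi$. By Lemma~\ref{l:sat} with $a=\omega$, the frame $(\omega+1,>)\times\F_1$ does satisfy it. This proves Theorem~\ref{t:one}.
\end{proof}

\medskip
\begin{proof}[Proof of Theorem~\ref{t:two}]
We apply the same lemmas to another relation. For a relation $R$ and a set $T$ of points, let
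\[
xR^Tw\quad\mbox{iff}\quad w\in T\ \mbox{ and }\ xRzRw\ \mbox{ for some }z\notin T.
\]
Take a new variable $t$, and obtain $\varphi^t$ from $\varphi$ by writing $\Dh(\neg t\land\Dh(t\land\cdot\,))$ for $\Dh(\cdot)$ throughout. Given a model $\M$ in which $t$ defines the set $T$, let $\M^T$ be the result of replacing $R_0$ by $R_0^T$. Then $\varphi^t$ is true at a point of $\M$ iff $\varphi$ is true at that point in $\M^T$. The formula we use is
\[
\theta\ =\ \varphi^t\ \land\ \Bh\bigl((t\to\Bv t)\land(\neg t\to\Bv\neg t)\bigr).
\]

\begin{lemma}\label{l:inftwo}
No finite frame for $[\Kft,\K]$ satisfies $\theta$.
\end{lemma}

\begin{proof}
Let $\theta$ be true at $r$ in a model $\M$ over a frame for $[\Kft,\K]$. It is enough to check that $\M^T$ meets the conditions of Lemma~\ref{l:inf}.

For \cmp, let $yR_0^Tu$ and $yR_0^TvR_0^Tw$, and take $z\notin T$ with $vR_0zR_0w$. Note that $u,w\in T$. Thus $z\ne u$, and by transitivity both points are $R_0$-successors of $y$. So either $zR_0u$, and then $vR_0^Tu$, or $uR_0z$, and then $uR_0^Tw$.

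Next, let $x$ be $R_0^T$-reachable from $r$. Consider diagrams of the form
\[
\begin{array}{ccccc}
x' & \longrightarrow & z' & \longrightarrow & w'\\
\uparrow && \uparrow && \uparrow\\
x & \longrightarrow & z & \longrightarrow & w
\end{array}
\]
with $R_0$ horizontal and $R_1$ vertical. Two uses of \lcom\ complete such a diagram from its bottom and right sides. Two uses of \rcom\ complete it from its left and top sides, and two uses of \conf\ from its left and bottom sides. In each case $rR_0z$ and $rR_0w$ by transitivity. So, by the second conjunct of $\theta$, we have $z\in T$ iff $z'\in T$, and $w\in T$ iff $w'\in T$. Hence the bottom row witnesses $xR_0^Tw$ iff the top row witnesses $x'R_0^Tw'$, and all three conditions hold at $x$ in $\M^T$.
\end{proof}

\begin{lemma}\label{l:sattwo}
If $\F_0=(W_0,R)$ is transitive and has an $(\omega+1,>)$-type chain, and $\F_1$ is infinitely branching, then $\theta$ is satisfiable in $\F_0\times\F_1$.
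\end{lemma}

\begin{proof}
Let $x_n$ $(n\le\omega)$ be the chain. For $w\in W_0$, let $\ell(w)$ be the least $n<\omega$ such that $w=x_n$ or $x_nRw$, and let $\ell(w)=\omega$ if there is none. Then $\ell(x_n)=n$, and by transitivity $\ell$ never increases along $R$. Put $T=\{w:\ell(w)\in\{0,2,4,\dots\}\}$.

Every $R^T$-step ends in $T$ and strictly decreases $\ell$. So a point $w$ with $\ell(w)=2n<\omega$ has $R^T$-height at most $n$. Also, $x_{2n+1}$ witnesses both $x_{2n+2}R^Tx_{2n}$ and $x_\omega R^Tx_{2n}$. Hence in $(W_0,R^T)$ all successors of $x_\omega$ have finite height, and $x_{2n}$ is one of height $n$. By Lemma~\ref{l:sat}, some valuation of $p$ satisfies $\varphi$ in $(W_0,R^T)\times\F_1$. Keep this valuation, and make $t$ true at $(w,y)$ iff $w\in T$. This satisfies $\varphi^t$ in $\F_0\times\F_1$, and makes the second conjunct of $\theta$ true everywhere.
\end{proof}

In Theorem~\ref{t:two} the frame $\F_0$ is transitive, because $\F_0\times\F_1$ validates $[\Kft,\K]$. So Lemmas~\ref{l:inftwo} and~\ref{l:sattwo} prove the theorem.
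\end{proof}

\medskip
\begin{proof}[Proof of Theorem~\ref{t:three}]
With $\alpha$ and $\beta$ as before, let
\[
\psi\ =\ \Dh(\beta\land\neg\Dh\Dv\beta)\ \land\ \Bv^+\Dh\beta\ \land\
\Bv^+\Bh\bigl(\beta\to\Bv\neg\beta\land\Dv(\alpha\land\Dv\beta)\bigr).
\]

\begin{lemma}\label{l:infthree}
No finite frame for $[\Kt,\Kfm]^{\mathit{lcom}}$ satisfies $\psi$.
\end{lemma}

\begin{proof}
Let $r\models\psi$ in a model over a frame for this logic. The set $Y$ consisting of $r$ and its $R_1$-successors is closed under $R_1$, by pseudo-transitivity. Let $V$ be the set of all $v\models\beta$ such that $yR_0v$ for some $y\in Y$. We define an injection $f\colon V\to V$ that is not onto.

Given $v\in V$, use the third conjunct to choose $u$ with $vR_1u\models\alpha\land\Dv\beta$. By \lcom, there is $y'\in Y$ with $y'R_0u$. Use the second conjunct to choose $f(v)$ with $y'R_0f(v)\models\beta$. Then $f(v)\in V$, and $f(v)R_0u$ by Lemma~\ref{l:step}.

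No point satisfying $\alpha$ is $R_0$-related to another such point. So, by weak connectedness, $u$ is the only $R_0$-successor of $f(v)$ satisfying $\alpha$. In turn, $u$ has an $R_1$-successor satisfying $\beta$, and any such successor equals $v$, by pseudo-transitivity and $v\models\Bv\neg\beta$. Thus $f(v)$ determines $u$, and $u$ determines $v$, so $f$ is injective. Every value of $f$ satisfies $\Dh\Dv\beta$, while by the first conjunct some member of $V$ does not. Hence $V$ is infinite.
\end{proof}

\begin{lemma}\label{l:satthree}
The frame $(\omega+1,>)\times(\omega,\ne)$ satisfies $\psi$.
\end{lemma}

\begin{proof}
Make $p$ true at $(m,n)$ iff $m\ge n$. Then $\alpha$ holds exactly at the points $(n,n)$, and $\beta$ exactly at the points $(n+1,n)$, for $n<\omega$. We evaluate $\psi$ at $(\omega,0)$. The first conjunct is witnessed by $(1,0)$, since no point $(0,n)$ satisfies $\beta$. The second holds as $(\omega,n)R_0(n+1,n)$. For the third, $(n+1,n)$ is the only point with first coordinate $n+1$ that satisfies $\beta$, and it is $R_1$-related in both directions to $(n+1,n+1)$.
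\end{proof}

Lemmas~\ref{l:infthree} and~\ref{l:satthree} together give Theorem~\ref{t:three}.
\end{proof}

\section{Discussion and open problems}\label{disc}

(I) We indicate what each proof takes from \cite{Kur}, and what it dispenses with.
\begin{itemize}
\item
The formula $\varphi$ is a simplified relative of the one used in \cite{Kur}, whose two generating conjuncts are implications, each triggering the other. The proof there builds three sequences of points subject to four invariants, and computes heights in a second induction. The conjuncts of $\varphi$ are unconditional, so the only thing carried from one stage to the next is the height of one successor of $r$.

\item
The ticked relation of \cite{Kur} is defined by cases on the truth value of $t$ at its source. Three claims are used to establish its composition laws, a substitute for weak connectedness, and its interaction with $R_1$. The first proof is then rerun, and a new valuation is checked. The substitute, (wcon$^-$), says that any two successors of a point are either related or have the same successors. Our \cmp\ is a consequence of it that does not compare successor sets. Since every $R^T$-step ends in $T$, one use of weak connectedness verifies \cmp\ for $R^T$. Both halves of Theorem~\ref{t:two} then become instances of Lemmas~\ref{l:inf} and~\ref{l:sat}.

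\item
The zigzag behind $f$ in Lemma~\ref{l:infthree} is that of \cite{Kur}; a similar staircase occurs in \cite{HK}. In \cite{Kur} its points are told apart by an infinite sequence of formulas. The injectivity of $f$ makes these unnecessary, and reusing $\alpha$ and $\beta$ saves a variable.
\end{itemize}

\smallskip
(II) Lemma~\ref{l:inftwo} needs the transitivity of $R_0$ both to obtain \cmp\ and to control $t$ at all points $R_0$-reachable from $r$. Does Theorem~\ref{t:two} remain true if $\F_0$ is transitive, but $L$ is only assumed to contain $[\Kt,\K]$?

\smallskip
(III) Kurucz \cite{Kur} asks about the fmp for two $\Kft$-modalities that satisfy \lcom\ and \rcom, with \conf\ left out. Our argument does not decide this, because without \conf\ an $R_1$-step may lower the height.

\end{document}
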